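\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmfin}{Theorem~\ref{manifold}}
\newtheorem*{thmaff}{Theorem~\ref{affine}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}

\title[Mutations modulo 2 and the Manifold Property]{Coxeter groups, mutations modulo 2\\ and the Manifold Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 13F60, 51F15}

\begin{document}

\begin{abstract}
We give a short proof of the Manifold Property of Felikson and Tumarkin: for a quiver or diagram of finite type, the normal closure of the cycle relations in the corresponding Coxeter group is torsion-free. The proof rests on the fact that mutating a matrix and reflecting part of a basis are described by the same formula modulo~$2$. It treats all finite types at once, and uses neither the theorem of Barot and Marsh nor any list of subdiagrams or spherical simplices. Combined with the known presentations of affine Weyl groups, the argument also covers diagrams of affine type.
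\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite{BM} Barot and Marsh showed how to recover a finite Weyl group $W$ from any diagram $\G$ in the mutation class of its Dynkin diagram. Forgetting the orientation of $\G$ gives a Coxeter group $W_0(\G)$, the chordless oriented cycles of $\G$ give further relations, and $W$ is the quotient of $W_0(\G)$ by the normal closure $W_C(\G)$ of these relations. Felikson and Tumarkin~\cite{FT2} turned this presentation into a source of hyperbolic manifolds of finite volume with an action of $W$. Their construction depends on the following result~\cite[Theorem~6.2 and Section~7]{FT2}, and our aim is to give it an elementary proof.

\begin{thmfin}[Manifold Property]
For every quiver or diagram $\G$ of finite type, the group $W_C(\G)$ is torsion-free.
\end{thmfin}

The proof in~\cite{FT2} starts from the isomorphism of Barot and Marsh. It checks that products of two generators keep their orders in $W$, which in the non-simply-laced case involves an inspection of diagrams with three vertices. It then appeals to a result of Felikson~\cite{F} on spherical simplices generating discrete reflection groups.

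We use none of these steps. We carry a basis of a Euclidean space along a sequence of mutations, and observe that its rescaled Gram matrix stays congruent to the exchange matrix modulo $2$. The entries are so small that the congruence determines their absolute values. The Cauchy--Schwarz inequality then forces the cycle relations on the reflections in the basis vectors, and the resulting representation of $W_0(\G)$ is faithful on finite subgroups. Apart from the definition and formal properties of mutation and textbook facts on Coxeter groups, we quote only that the weights of a diagram of finite type are at most $3$~\cite{FZ2}. This bound already underlies the definition of the group in~\cite{BM}.

For diagrams of affine type the group $W_C(\G)$ involves additional relations, introduced in~\cite{FT1}. Taking the presentations of~\cite{FT1} as given, as is done in~\cite{FT2}, we obtain~\cite[Theorem~8.1]{FT2} in a few more lines.

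\begin{thmaff}
For every quiver or diagram $\G$ of affine type, the group $W_C(\G)$ is torsion-free.
\end{thmaff}

Several ingredients are known. Up to scaling, our bases are the \emph{companion bases} of Parsons~\cite{P} and Barot--Marsh~\cite{BM}. Their existence in finite type and the rule for mutating them go back to Barot, Geiss and Zelevinsky~\cite{BGZ}, see also~\cite{FLST}; the tree argument in Lemma~\ref{criterion} also appears in~\cite{BGZ}. Seven~\cite{S2} verified the cycle relations for reflections in a companion basis satisfying a sign condition, and our computation along a cycle is a special case of his. Reduction modulo $2$ has been used to obtain mutation invariants~\cite{S1,SU}. Testing torsion-freeness on finite parabolic subgroups is standard, cf.~\cite{EM,FT2}.

The arguments of~\cite{BGZ,S2} keep track of the signs of inner products and of the orientations of cycles. What is new here, to our knowledge, is that parity (Lemma~\ref{parity}) makes this unnecessary, so that the whole proof can be given directly and without cases.

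\medskip

The paper is organized as follows. In Section~\ref{background} we fix notation and state the facts we quote. Section~\ref{mod2} contains the parity argument. The Manifold Property is proved in Section~\ref{main}, and Section~\ref{aff} deals with affine type.

\section{Coxeter groups and mutations of diagrams}
\label{background}

\subsection{Reflections}
Put
$$m(0)=2,\quad m(1)=3,\quad m(2)=4,\quad m(3)=6,\quad m(w)=\infty\ \text{ for } w\ge 4,$$
so that $\sqrt w=2\cos(\pi/m(w))$ for $w=0,1,2,3$.

Let $V$ be a real vector space with a symmetric bilinear form. A vector $v$ with $(v,v)=2$ defines the \emph{reflection} $r_v(x)=x-(x,v)v$. It is an isometry, $r_{-v}=r_v$, and $gr_vg^{-1}=r_{g(v)}$ for every isometry $g$. We need the usual rank two computation.

\begin{itemize}
\item[(C1)] Let $u,v$ be linearly independent, with $(u,u)=(v,v)=2$, and suppose that $w=(u,v)^2$ is $0,1,2,3$ or at least $4$. Then $r_ur_v$ has order $m(w)$.
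\end{itemize}

Indeed, for $w\le3$ the product rotates the Euclidean plane spanned by $u,v$ through $2\pi/m(w)$ and fixes its orthogonal complement. For $w\ge4$ it acts on the span non-trivially, with determinant $1$ and trace $w-2\ge2$, so it has infinite order.

\subsection{Coxeter groups}
Let $W_0=\langle s_1,\dots,s_n\mid s_i^2=(s_is_j)^{m_{ij}}=e\rangle$ be a Coxeter group, where $m_{ij}=\infty$ stands for the absence of a relation. Its Coxeter diagram has an edge between $i$ and $j$ whenever $m_{ij}>2$. For $I\subset\{1,\dots,n\}$, write $W_I$ for the subgroup generated by $\{s_i\}_{i\in I}$. The following facts are standard.

\begin{itemize}
\item[(C2)] The group $W_I$ is the Coxeter group defined by the numbers $m_{ij}$, $i,j\in I$. It acts faithfully, by $s_i\mapsto r_{\alpha_i}$, on the space with basis $\{\alpha_i\}_{i\in I}$ and form $(\alpha_i,\alpha_i)=2$, $(\alpha_i,\alpha_j)=-2\cos(\pi/m_{ij})$. This is the \emph{geometric representation}~\cite[5.3--5.5]{H}.
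\item[(C3)] If $W_I$ is finite, then this form is positive definite and the Coxeter diagram of $W_I$ is a forest~\cite[6.4 and 2.7]{H}.
\item[(C4)] Every finite subgroup of $W_0$ is conjugate to a subgroup of some finite $W_I$ (Tits; see~\cite[Proposition~2.87]{AB}).
\end{itemize}

\subsection{Mutations}
An integer $n\times n$ matrix $B=(b_{ij})$ is \emph{skew-symmetrizable} if $b_{ij}d_j=-b_{ji}d_i$ for some positive numbers $d_1,\dots,d_n$. Its \emph{diagram} has vertices $1,\dots,n$ and an arrow $i\to j$ whenever $b_{ij}>0$. The \emph{weight} of a pair $i\ne j$ is $w_{ij}=|b_{ij}b_{ji}|$, so $w_{ij}=0$ for vertices which are not joined. Note that
\begin{equation}
\label{bw}
|b_{ij}|=\sqrt{d_i/d_j}\,\sqrt{w_{ij}}.
\end{equation}
Quivers correspond to skew-symmetric matrices. We regard them as diagrams, the weight being the square of the number of arrows.

The \emph{mutation} $B'=\mu_k(B)$ is defined by
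\begin{equation}
\label{mutation}
b'_{ij}=\begin{cases}
-b_{ij} & \text{if } k\in\{i,j\},\\
b_{ij}+|b_{ik}|\,b_{kj} & \text{if } b_{ik}b_{kj}>0,\\
b_{ij} & \text{otherwise.}
\end{cases}
\end{equation}
It is an involution, and $B'$ is skew-symmetrizable with the same $d_i$. The diagram of $B'$ depends only on $k$ and the diagram $\G$ of $B$~\cite[Proposition~8.1]{FZ2}; it is denoted by $\mu_k(\G)$.

A diagram is of \emph{finite type} if mutations take it to an orientation of a Dynkin diagram. It is of \emph{affine type} if they take it to an orientation of an affine Dynkin diagram which is not an oriented cycle. By the classification of Fomin and Zelevinsky (\cite{FZ2}, see also~\cite[Theorem~1.1]{BGZ}),
\begin{equation}
\label{bound}
w_{ij}\le 3\quad\text{in every diagram of finite type.}
\end{equation}

\subsection{The groups of a diagram}
\label{groups}
Given a diagram $\G$, let $W_0(\G)$ be the Coxeter group with relations
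\begin{itemize}
\item[(R1)] $s_i^2=e$ for all $i$;
\item[(R2)] $(s_is_j)^{m(w_{ij})}=e$ for all $i\ne j$ with $w_{ij}<4$.
\end{itemize}
Take a chordless oriented cycle of $\G$, choose any of its vertices as the first one, and renumber the vertices so that the cycle is $1\to2\to\dots\to p\to1$. The number
$$t=\left(\sqrt{w_{12}w_{23}\cdots w_{p-1,p}}-\sqrt{w_{p1}}\right)^2$$
is an integer, since the product of the weights along a cycle is a perfect square. If $t<4$, we have the \emph{cycle relation}
\begin{itemize}
\item[(R3)] $(s_1\; s_2\cdots s_{p-1}s_ps_{p-1}\cdots s_2)^{m(t)}=e$.
\end{itemize}
For a quiver of finite type the exponent is always $2$.

For $\G$ of finite type, $W_C(\G)$ is the normal closure in $W_0(\G)$ of the left-hand sides of all the cycle relations. One may keep only one relation per cycle, as in~\cite{FT2}. This cannot enlarge $W_C(\G)$, so our proof covers that definition too.

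\section{Mutations modulo 2}
\label{mod2}

\subsection{Construction of a basis}
\label{basis}
Let $\G$ be of finite or affine type. Fix a sequence of mutations leading to $\G$ from an orientation $\G^0$ of a finite or affine Dynkin diagram, as in the definition, and denote the weights of $\G^0$ by $w^0_{ij}$. Let $V$ be the space with a basis $\{v_i\}$ and the form
$$(v_i,v_i)=2,\qquad (v_i,v_j)=-\sqrt{w^0_{ij}}\quad\text{for } i\ne j.$$
In finite type this is the geometric representation of the Weyl group $W=W_0(\G^0)$, so the form is positive definite.

Assign this basis to $\G^0$ and proceed along the sequence. If $\{v_i\}$ is assigned to a diagram $\D$ and the next diagram is $\mu_k(\D)$, assign to the latter the vectors
\begin{equation}
\label{change}
v_i'=\begin{cases}
r_{v_k}(v_i) & \text{if there is an arrow $i\to k$ in $\D$,}\\
v_i & \text{otherwise.}
\end{cases}
\end{equation}
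We have only added multiples of $v_k$ to the other vectors, so this is again a basis, and $(v_i',v_i')=2$. In the statements below, $\{v_i\}$ is the basis assigned to $\G$, and $w_{ij}$ are the weights of $\G$.

\subsection{Inner products and weights}

\begin{lemma}
\label{parity}
Let $i\ne j$. If $w_{ij}<4$ and $|(v_i,v_j)|<2$, then $(v_i,v_j)=\pm\sqrt{w_{ij}}$.
\end{lemma}

\begin{proof}
Choose a matrix with diagram $\G$ and mutate it back along the sequence. Every diagram of the sequence now has a matrix $(b_{ij})$, with common $d_1,\dots,d_n$, and a basis $\{v_i\}$. Put
$$a_{ij}=\sqrt{d_i/d_j}\,(v_i,v_j).$$
We claim that at every step, for all $i$ and $j$,
\begin{equation}
\label{congruence}
a_{ij}\in\mathbb Z\qquad\text{and}\qquad a_{ij}\equiv b_{ij}\pmod 2.
\end{equation}
For $\G^0$ we have $a_{ii}=2$ and $b_{ii}=0$, while $a_{ij}=-|b_{ij}|$ for $i\ne j$ by~\eqref{bw}.

Consider a mutation $\mu_k$. Let $\eps_i=1$ if $b_{ik}>0$, and $\eps_i=0$ otherwise. Then $v_i'=v_i-\eps_i(v_i,v_k)v_k$. Expanding $(v_i',v_j')$ and using $\eps_i+\eps_j-2\eps_i\eps_j=|\eps_i-\eps_j|$, we get
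$$a'_{ij}=a_{ij}-|\eps_i-\eps_j|\,a_{ik}a_{kj}.$$
On the other hand,~\eqref{mutation} gives
$$b'_{ij}\equiv b_{ij}-|\eps_i-\eps_j|\,b_{ik}b_{kj}\pmod 2.$$
Indeed, this is clear if $b_{ik}b_{kj}=0$, which includes the case $k\in\{i,j\}$. Otherwise $b_{jk}$ and $b_{kj}$ have opposite signs, so $b_{ik}b_{kj}>0$ exactly when $\eps_i\ne\eps_j$. Comparing the two formulas proves~\eqref{congruence} by induction.

Now return to $\G$ and to the given pair $i,j$. By symmetry we may assume $d_i\le d_j$. Then
$$|a_{ij}|\le|(v_i,v_j)|<2\qquad\text{and}\qquad |b_{ij}|\le\sqrt{w_{ij}}<2.$$
Two elements of $\{0,1,-1\}$ of the same parity agree up to sign. Thus $a_{ij}=\pm b_{ij}$, and the lemma follows from~\eqref{bw}.
\end{proof}

\begin{cor}
\label{gram}
If $\G$ is of finite type, then $(v_i,v_j)=\pm\sqrt{w_{ij}}$ for all $i\ne j$.
\end{cor}

\begin{proof}
We have $w_{ij}<4$ by~\eqref{bound}, and $|(v_i,v_j)|<2$ by the Cauchy--Schwarz inequality for linearly independent vectors.
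\end{proof}

\section{Manifold Property}
\label{main}

\subsection{The theorem and its proof}

\begin{theorem}[Manifold Property]
\label{manifold}
For every quiver or diagram $\G$ of finite type, the group $W_C(\G)$ is torsion-free.
\end{theorem}

A torsion-free group acts freely whenever its point stabilizers are finite. This gives the geometric form of the theorem.

\begin{cor}
The group $W_C(\G)$ acts freely on the Davis complex of $W_0(\G)$. If $W_0(\G)$ is a discrete reflection group in a Euclidean or hyperbolic space $\mathbb X$, then $\mathbb X/W_C(\G)$ is a manifold.
\end{cor}

Write $r_i=r_{v_i}$. The following lemma applies in both finite and affine type.

\begin{lemma}
\label{criterion}
Suppose that $(v_i,v_j)=\pm\sqrt{w_{ij}}$ for all $i\ne j$ with $w_{ij}<4$. Then $s_i\mapsto r_i$ defines a homomorphism $\rho\colon W_0(\G)\to\GL(V)$ with torsion-free kernel.
\end{lemma}

\begin{proof}
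The homomorphism exists by (C1). Its kernel is normal, so by (C4) it suffices to show that $\rho$ is injective on every finite $W_I$.

For such $I$ we have $w_{ij}<4$ for all distinct $i,j\in I$, and the Coxeter diagram of $W_I$ is a forest by (C3). Choose a vertex in each tree and move away from it, replacing $v_j$ by $-v_j$ whenever its inner product with the preceding vector is positive. This does not change $\rho$, and afterwards
$$(v_i,v_j)=-\sqrt{w_{ij}}=-2\cos\frac{\pi}{m(w_{ij})}\qquad\text{for all distinct } i,j\in I.$$
Hence $W_I$ acts on the span of $\{v_i\}_{i\in I}$ by its geometric representation, which is faithful by (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{manifold}]
By Corollary~\ref{gram} and Lemma~\ref{criterion}, we only need to show that $W_C(\G)\subset\ker\rho$, that is, that the reflections $r_i$ satisfy (R3).

Let $1\to2\to\dots\to p\to1$ be a chordless cycle, and put $u=r_2r_3\cdots r_{p-1}(v_p)$. Then $(u,u)=2$, and the relation to be checked is $(r_1r_u)^{m(t)}=e$. Compute $u$ by applying one reflection at a time. When $r_j$ is applied, the current vector is a combination of $v_{j+1},\dots,v_p$. Since the cycle has no chords, $v_j$ is orthogonal to all of these except $v_{j+1}$. Therefore
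$$u=c_2v_2+\dots+c_pv_p,\qquad\text{where } c_p=1\ \text{ and }\ c_j=-(v_j,v_{j+1})\,c_{j+1}.$$
Likewise, $v_1$ is orthogonal to $v_3,\dots,v_{p-1}$, so
$$(v_1,u)=c_2\,(v_1,v_2)+(v_1,v_p)=\pm\sqrt{w_{12}w_{23}\cdots w_{p-1,p}}\ \pm\sqrt{w_{p1}}.$$
Each of the two square roots is at least $1$. However, $v_1$ and $u$ are linearly independent, so $|(v_1,u)|<2$ by the Cauchy--Schwarz inequality. The two signs must therefore be opposite. Hence $(v_1,u)^2=t$, and $r_1r_u$ has order $m(t)$ by (C1).
\end{proof}

\begin{remark}
The change of basis~\eqref{change} preserves the group generated by the reflections, so the image of $\rho$ is $W$. The theorem of Barot and Marsh amounts to the equality $W_C(\G)=\ker\rho$. We have needed only the inclusion proved above.
\end{remark}

\subsection{Example: type $B_3$}
Let $\G^0$ be $1\to2\to3$ with $w^0_{12}=1$ and $w^0_{23}=2$. In orthonormal coordinates its basis is $e_1-e_2$, $e_2-e_3$, $\sqrt2\,e_3$. The diagram $\G=\mu_2(\G^0)$ is the cycle $3\to2\to1\to3$ with weights $2,1,2$, and its basis is
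$$v_1=e_1-e_3,\qquad v_2=e_2-e_3,\qquad v_3=\sqrt2\,e_3.$$
The vector $r_2(v_1)=e_1-e_2$ is orthogonal to $v_3$, which gives the cycle relation $(r_3\,r_2r_1r_2)^2=e$. Here $W_0(\G)$ is generated by the reflections in the sides of a hyperbolic triangle with angles $\frac\pi3,\frac\pi4,\frac\pi4$, and $\mathbb H^2/W_C(\G)$ is the surface of genus $3$ found in~\cite{FT2}.

\section{Diagrams of affine type}
\label{aff}

For $\G$ of affine type, $W_C(\G)$ is the normal closure in $W_0(\G)$ of the cycle relations together with the \emph{additional affine relations} listed in~\cite[Table~4.1]{FT1}. Put $W(\G)=W_0(\G)/W_C(\G)$. We do not need the form of the additional relations, only the following two facts from~\cite[Theorem~4.7 and its proof in Section~6]{FT1}.

\begin{itemize}
\item[(A1)] If $\G^0$ is an orientation of an affine Dynkin diagram and is not an oriented cycle, then $W(\G^0)=W_0(\G^0)$.
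\item[(A2)] Let $\D$ be of affine type and let $k$ be a vertex. In $W(\D)$, put $t_i=s_ks_is_k$ if there is an arrow $i\to k$ in $\D$, and $t_i=s_i$ otherwise. Then the elements $t_i$ satisfy the defining relations of $W(\mu_k(\D))$.
\end{itemize}

\begin{theorem}
\label{affine}
For every quiver or diagram $\G$ of affine type, the group $W_C(\G)$ is torsion-free.
\end{theorem}

\begin{proof}
For every diagram $\D$ in the sequence of Section~\ref{basis}, the reflections in the basis assigned to $\D$ satisfy the defining relations of $W(\D)$. This holds for $\G^0$ by (A1) and (C1). It passes from $\D$ to $\mu_k(\D)$ by (A2), because $s_i\mapsto r_{v_i}$ sends $t_i$ to $r_{v_i'}$.

In particular, the reflections $r_i$ assigned to $\G$ satisfy the relations of $W(\G)$. If $i\ne j$ and $w_{ij}<4$, then $r_ir_j$ has finite order by (R2), so $|(v_i,v_j)|<2$ by (C1). Lemma~\ref{parity} gives $(v_i,v_j)=\pm\sqrt{w_{ij}}$. By Lemma~\ref{criterion} the kernel of $\rho$ is torsion-free, and we have just seen that it contains $W_C(\G)$.
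\end{proof}

\begin{remark}
In affine type the form on $V$ is only positive semi-definite, so an inner product may equal $\pm2$, and parity does not distinguish $\pm 2$ from $0$. For this reason, and to handle the additional relations, Theorem~\ref{affine} relies on~\cite{FT1}, whereas Theorem~\ref{manifold} does not rely on~\cite{BM}.
\end{remark}

\end{document}
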